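\documentclass[reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\St}{\mathcal S}
\newcommand{\Pp}{\mathcal P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\title[Log-Sobolev constants beyond the phase transition]{The logarithmic Sobolev constant of mean field Gibbs measures beyond the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ diffusions on a compact manifold with a smooth mean field pair interaction. If the limiting equation has a stationary state which does not minimize the free energy, the log-Sobolev constant $\alpha_N$ of the Gibbs measure is known to be $O(1/N)$. We compute the limit of $N\alpha_N$, assuming only that the minimizers form a nondegenerate manifold, possibly a point. It is the smaller of two numbers. The first one is the log-Sobolev constant of this manifold, for the Wasserstein metric and a weight given by a Fredholm determinant. The second one is the infimum, over all other stationary states, of twice the sum of the unstable eigenvalues divided by the excess of free energy. When all these states are unstable, we also obtain the asymptotics of each low eigenvalue of the generator.
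\end{abstract}
\maketitle

\section{Introduction.}
Many models of magnetism, liquid crystals and collective motion involve a large number of noisy agents, each of which feels the average force exerted by the others. For a strong noise, the system relaxes at a rate which does not depend on its size. For a weak noise, several stationary states appear in the mean field limit and the relaxation slows down. Our purpose is to compute its optimal rate in this second regime.

Let $X$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge1$ and with normalized volume $dx$, and let $W\in C^\infty(X\times X)$ be symmetric. We write $W\mu(x)=\int W(x,x')\,\mu(dx')$ and $W(\mu,\mu')=\int W\mu\,d\mu'$. The inverse temperature is included in $W$, and so is an external potential $V$, through a term $V(x)+V(x')$. The particle system
\[
dx_i=-\nabla (Wm)(x_i)\,dt+\sqrt2\,dB_i,\qquad m:=\frac1N\sum_{i=1}^N\delta_{x_i},
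\]
is reversible for the \emph{Gibbs measure}
\[
G_N:=Z_N^{-1}e^{-\frac N2W(m,m)}\,dx_1\cdots dx_N .
\]
Let $\E(f)=\int|\nabla f|^2dG_N$, and let $0=\lambda_0^N<\lambda_1^N\le\cdots$ be the eigenvalues of this form in $L^2(G_N)$. The \emph{log-Sobolev constant} $\alpha_N$ is the largest number such that
\begin{equation}\label{LSI}\tag{LSI}
\alpha_N\Ent(f^2)\le 2\,\E(f),\qquad \Ent(f^2):=\int f^2\log\frac{f^2}{\|f\|_2^2}\,dG_N,
\end{equation}
for all Lipschitz functions $f$ on $X^N$. Equivalently, $2\alpha_N$ is the best rate of contraction of the relative entropy. No symmetry of $f$ is required.

The limit of $m$ as $N\to\infty$ solves the McKean--Vlasov equation
\begin{equation}\label{MV}
\partial_t\rho=\Delta\rho+\dv(\rho\,\nabla W\rho),\quad\text{with free energy}\quad \F(\rho)=\int\rho\log\rho\,dx+\frac12W(\rho,\rho).
\end{equation}
We denote by $\St$ the set of stationary states, that is, of probability densities $z\propto e^{-Wz}$, by $\F_*$ the minimum of $\F$, and by $\M\subset\St$ the set of minimizers. The following bound is due to Delgadino, Gvalani, Pavliotis and Smith.

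\begin{proposition}[{\rm\cite{DGPS}}]\label{prop:known}
Let $X$ be a flat torus. If $\St\ne\M$, then $\alpha_N\le C/N$.
\end{proposition}

\noindent This leaves open when $1/N$ is the true order, and what the constant is. To answer, we define two operators on the space $L^2_0(z)$ of functions with zero mean under $z\in\St$:
\[
D_z\psi:=-z^{-1}\dv(z\nabla\psi),\qquad A_zu:=u+W(uz)-\int W(uz)\,dz .
\]
The operator $A_z$ is the Hessian of $\F$ at $z$. With $\rho=z(1+u)$, the linearization of \eqref{MV} is $\partial_tu=-D_zA_zu$. Its spectrum is real and discrete, with finitely many positive eigenvalues. We set
\[
\tau(z):=\text{sum of the positive eigenvalues of }-D_zA_z\text{, with multiplicity.}
\]
Our only assumption is that the minimizers are nondegenerate in the sense of Morse and Bott:
\begin{equation}\label{MB}\tag{H}
\M\text{ is a connected smooth submanifold of }L^2(X),\text{ and }T_z\M=\{uz:u\in\ker A_z\}\text{ for }z\in\M.
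\end{equation}
Then $\M$ is compact, of finite dimension $k\ge0$. We equip it with the \emph{Wasserstein metric}, for which $uz$ has squared length $\int|\nabla\psi|^2dz$ if $D_z\psi=u$, and with the probability measure
\begin{equation}\label{nu}
\nu(dz)\propto({\det}'A_z)^{-1/2}\,\vol_F(dz).
\end{equation}
Here ${\det}'$ is the product of the nonzero eigenvalues, and $\vol_F$ is the volume of the Fisher metric $\int u^2dz$. Let $\alpha_\M$ and $\lambda_j(\M)$ be the log-Sobolev constant and the eigenvalues of the form $\int_\M|\nabla g|^2d\nu$, with $\alpha_\M=+\infty$ if $\M$ is a point.

\begin{theorem}\label{thm1}
Under \eqref{MB}, with the convention $\inf\emptyset=+\infty$,
\[
\lim_{N\to\infty}N\alpha_N=\min\{\alpha_\M,\alpha_\St\},\qquad\text{where}\quad \alpha_\St:=\inf_{z\in\St\setminus\M}\frac{2\,\tau(z)}{\F(z)-\F_*}.
\]
\end{theorem}

Nothing is assumed on $\St\setminus\M$, whose elements may be degenerate or non-isolated. The two terms correspond to different mechanisms of the same order. The empirical measure needs a time of order $N$ to diffuse along $\M$. On the other hand, a law concentrated near $z\notin\M$ has relative entropy about $N(\F(z)-\F_*)$, while its Fisher information can be as small as $4\tau(z)$. The second mechanism does not affect the low eigenvalues.

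\begin{theorem}\label{thm2}
Assume \eqref{MB} and that $\tau>0$ on $\St\setminus\M$. If $k\ge1$, then $N\lambda_j^N\to\lambda_j(\M)$ for every $j$. If $k=0$, then $\liminf_{N\to\infty}\lambda_1^N>0$.
\end{theorem}

For instance, in the noisy Kuramoto model $W(x,x')=-\beta\cos(x-x')$ with $\beta>2$, we obtain
\[
\lim_{N\to\infty}N\alpha_N=\big(1-I_0(\kappa)^{-2}\big)^{-1},\qquad\text{where }\kappa>0\text{ solves }\kappa=\beta I_1(\kappa)/I_0(\kappa)
\]
and $I_0$, $I_1$ are modified Bessel functions. Corollary~\ref{cor} covers the $O(n)$ models, and shows that each term of Theorem~\ref{thm1} can be the smaller one. Connectedness is not a real restriction: without it, a cutoff around one component shows that $\alpha_N$ is exponentially small. We do not treat degenerate minimizers, and when $\alpha_\St=0$ we only obtain $\alpha_N=o(1/N)$.

Most of the work on \eqref{LSI} deals with lower bounds which are uniform in $N$, see \cite{GLWZ,Wang,Mon24,BBD,Mon26}, or with the limit of $\alpha_N$ itself \cite{DGPS,Limit}. In the regime of Proposition~\ref{prop:known} that limit is zero. The results closest to ours concern specific models. Becker and Menegaki \cite{BM} found the order in $N$ of the spectral gap of the $O(n)$ models. Bertini, Giacomin and Poquet \cite{BGP} proved that the phase of the Kuramoto model is Brownian on the time scale $N$, and their diffusion coefficient agrees with the constant above. Exponentially long time scales on the circle are studied in \cite{Ban}. For the related problem of low temperatures in a fixed dimension, we refer to \cite{MS,CS,GHS}. To our knowledge, the limit of $N\alpha_N$ had not been determined even for the Kuramoto model, and no lower bound of order $1/N$ was known for general interactions.

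Several of our tools are classical. The localization argument and the role of $\tau$ come from the semiclassical analysis of the Witten Laplacian \cite{Witten,Simon}. Near $\M$ we use a two-scale decomposition \cite{GOVW} with an auxiliary Gaussian variable, as in \cite{BB,BBD,Mon26}. At the level of a nonlinear Fokker--Planck equation, a reduced potential with a nondegenerate sphere of minima and the projection on this sphere are used in \cite{Surin}. Laplace approximations with a manifold of minimizers, which lead to weights such as \eqref{nu}, go back to Bolthausen \cite{Bol}.

Section~\ref{sec:prelim} gathers general estimates. Functions supported away from $\M$ are studied in Section~\ref{sec:away}, and functions supported near $\M$ in Section~\ref{sec:near}. The two analyses are combined in Section~\ref{sec:proofs}.

\section{Preliminary results.}\label{sec:prelim}
All functions $f$ are real and Lipschitz. Constants $C,c>0$ and terms $o(1)$ do not depend on $f$, and $C,c$ do not depend on $N$. We use standard facts from \cite[Chapters 4 and 5]{BGL}: tensorization, the Holley--Stroock lemma, the Bakry--\'Emery criterion, Herbst's argument, the bound of the log-Sobolev constant by the spectral gap, and Rothaus' inequality $\Ent(f^2)\le\Ent((f-\int f)^2)+2\Var f$. By Jensen's inequality,
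\begin{equation}\label{support}
\Ent(f^2)\ge\|f\|_2^2\,\log(1/p)\quad\text{if }\{f\ne0\}\text{ has probability at most }p.
\end{equation}

\subsection{Empirical measures.}
Fix an integer $s>d/2+2$, and let $\|\cdot\|$ be the norm of $H=H^{-s}(X)$. The map $x\mapsto\delta_x\in H$ is $C^1$. Let $\sigma$ be a bound for it and for its differential. The set $\Pp$ of probability measures is compact in $H$, and $W$ is a compact bilinear form on $H$, of norm $\|W\|$. If $\Phi\in C^1(H)$ has differential $\Phi'(\mu)\in H^s$, then
\begin{equation}\label{grad}
\big|\nabla[\Phi(m)]\big|^2=\frac1N\int|\nabla\Phi'(m)|^2\,dm .
\end{equation}
The bounded differences inequality gives $c_0$ and $C$, depending only on $\sigma$, such that
\begin{equation}\label{conc}
\int e^{c_0N\|m-\rho\|^2}d\rho^{\otimes N}\le C\qquad\forall\,\rho\in\Pp .
\end{equation}
If $\rho_N\to\rho$, the law of $\sqrt N(m-\rho_N)$ under $\rho_N^{\otimes N}$ converges to that of the centered Gaussian vector $\xi\in H$ with $\mathbb E\,\xi(u)^2=\Var_\rho u$. Tightness follows from the bounded second moment in $H^{1-s}$. Suppose that a smooth symmetric kernel $W'$ induces on $L^2_0(\rho)$ the trace class operator $K$, and that $I+K>0$. Then $\mathbb E\,e^{-W'(\xi,\xi)/2}=\det(I+K)^{-1/2}$, and the law of $\xi$ tilted by this weight is Gaussian with covariance $(I+K)^{-1}$.

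Finally, by the theorems of Sanov and Varadhan, for each neighborhood $U$ of $\M$ in $H$,
\begin{equation}\label{LDP}
\log Z_N=-N\big(\F_*+o(1)\big)\quad\text{and}\quad G_N(m\notin U)\to0 .
\end{equation}
We say that $f$ is \emph{supported in} $U$ if it vanishes when $m\notin U$.

\subsection{Comparison with product measures.}
For $\mu\in\Pp$, let $\hat\mu\in\Pp$ be proportional to $e^{-W\mu}dx$, and let $\Psi(\mu)=-\frac12W(\mu,\mu)-\log\int e^{-W\mu}dx$. For $z\in\St$ we have $\hat z=z$ and $\Psi(z)=\F(z)$. Expanding $W(m,m)$ around $\mu$ gives
\begin{equation}\label{factor}
G_N=e^{-\Theta}\hat\mu^{\otimes N},\qquad\Theta=N\Psi(\mu)+\log Z_N+\frac N2W(m-\mu,m-\mu).
\end{equation}

\begin{lemma}\label{lem:ent}
For all $\mu\in\Pp$,
\[
\Ent(f^2)\le C\,\E(f)+\big(N\Psi(\mu)+\log Z_N\big)\|f\|_2^2+CN\int\|m-\mu\|^2f^2\,dG_N .
\]
\end{lemma}
\begin{proof}
The measure $\hat\mu^{\otimes N}$ satisfies a log-Sobolev inequality uniformly in $N$ and $\mu$. For the function $fe^{-\Theta/2}$ it yields
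\[
\Ent(f^2)-\int\Theta f^2\,dG_N\le C\int\big(|\nabla f|^2+|\nabla\Theta|^2f^2\big)\,dG_N .
\]
It remains to note that $|\nabla\Theta|^2=\sum_i|\nabla W(m-\mu)(x_i)|^2\le CN\|m-\mu\|^2$.
\end{proof}

\subsection{Derivatives along a vector field.}
For a smooth vector field $w$ on $X$, we set
\[
\partial_wf=\sum_{i=1}^Nw(x_i)\cdot\nabla_if,\qquad h_w(\mu)=\int(w\cdot\nabla W\mu-\dv w)\,d\mu,\qquad q_w(\mu)=\int w\cdot\nabla h_w'(\mu)\,d\mu .
\]
The functions $h_w$ and $q_w$ are continuous on $\Pp$, and $\partial_w[h_w(m)]=q_w(m)$. An integration by parts gives
\begin{equation}\label{ibp}
\int\partial_wf\,dG_N=N\int f\,h_w(m)\,dG_N .
\end{equation}
We expand $\int(\partial_wf-tNh_w(m)f)^2dG_N\ge0$ and apply \eqref{ibp} to $h_w(m)f^2$. This proves the Hardy type inequality
\begin{equation}\label{hardy}
\frac1N\int(\partial_wf)^2dG_N\ge\int\Big(t(1-t)N\,h_w(m)^2-t\,q_w(m)\Big)f^2\,dG_N\qquad\forall\,t\in\R .
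\end{equation}
By the Cauchy--Schwarz inequality, we also have $\frac1N(\partial_wf)^2\le|\nabla f|^2\int|w|^2dm$.

Let $z\in\St$. Since $D_z\psi=-\Delta\psi+\nabla Wz\cdot\nabla\psi$, writing $\mu=z+(\mu-z)$ gives
\begin{equation}\label{lin}
h_{\nabla\psi}(\mu)=\int A_zD_z\psi\,d\mu+\int\nabla\psi\cdot\nabla W(\mu-z)\,d(\mu-z),
\end{equation}
and the last term is $O(\|\mu-z\|^2)$. The operator $A_z-I$ is smoothing. Hence $D_zA_z$ is self-adjoint and bounded below for the scalar product $\langle u,D_z^{-1}u'\rangle_{L^2(z)}$, with compact resolvent and form domain $L^2_0(z)$. It has an orthonormal eigenbasis $(D_z\psi_j)_j$, where the $\psi_j\in L_0^2(z)$ are smooth and
\begin{equation}\label{modes}
A_zD_z\psi_j=-a_j\psi_j,\qquad\int\nabla\psi_j\cdot\nabla\psi_l\,dz=\delta_{jl},\qquad a_j\to-\infty .
\end{equation}
In this notation $\tau(z)=\sum_j(a_j)_+$, and \eqref{lin} shows that $q_{\nabla\psi_j}(z)=-a_j$.

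\subsection{Removal of a small defect.}
Rothaus' inequality does not preserve sharp constants, so we need the following substitute.

\begin{lemma}\label{lem:tight}
For each $\eta>0$ there is $B>0$, depending only on $\eta$, with the following property. If $\Ent(f^2)\le A\,\E(f)+B\|f\|_2^2$ and $2\Var f\le A\,\E(f)$ for all $f$, then $\Ent(f^2)\le(1+\eta)A\,\E(f)$ for all $f$.
\end{lemma}
\begin{proof}
We may take $f\ge0$ with $\|f\|_2=1$. Let $a=A\,\E(f)$. If $a\ge\sqrt B$, then $\Ent(f^2)\le(1+\sqrt B)a$. Assume that $a<\sqrt B$, and note that $\|f-1\|_2^2=2(1-\int f)\le2\Var f\le a$. Fix $\delta=\eta/4$ and set
\[
u=\min\{f-1,\delta\},\qquad v=(f-1-\delta)_+,\qquad\text{so that}\quad\E(u)+\E(v)=\E(f).
\]
In this proof, $o(1)$ refers to $B\to0$. The set $\{v>0\}$ has probability at most $\sqrt B/\delta^2$. By \eqref{support} and the first assumption, $\|v\|_2^2=o(1)a$. Since $\int u=-\frac12\|f-1\|_2^2-\int v$, we get $(\int u)^2=o(1)a$. Using $\|v\|_2\le1$, we deduce that
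\[
2\int u^2\le A\,\E(u)+o(1)a,\qquad\int v^2\log_+v^2\le\Ent(v^2)+\|v\|_2^2\le A\,\E(v)+o(1)a .
\]
Moreover, for some constant $C_\delta$,
\[
f^2\log f^2-f^2+1\le(1+2\delta)\big(2u^2+v^2\log_+v^2\big)+C_\delta v^2 .
\]
Indeed, the left side has second derivative $4+4\log f$, so it is at most $2(1+\delta)u^2$ for $f\le1+\delta$. The inequality is thus strict at $f=1+\delta$, and it is clear for large $f$. The remaining compact range is covered by the choice of $C_\delta$. After integration we obtain $\Ent(f^2)\le(1+2\delta+o(1))a$.
\end{proof}

\section{Estimates away from the minimizers.}\label{sec:away}
Assumption \eqref{MB} is not used in this section.

\subsection{Local inequalities.}
\begin{lemma}\label{lem:local}
Let $\mu\in\Pp\setminus\M$ and $b>0$. If $\mu\in\St$, assume that $b<2\tau(\mu)/(\F(\mu)-\F_*)$. Then there is a ball centered at $\mu$ such that, for large $N$ and all $f$ supported in this ball,
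\[
\|f\|_2^2\le C\,\E(f)\qquad\text{and}\qquad b\Ent(f^2)\le2N\,\E(f).
\]
\end{lemma}
\begin{proof}
Let $\mu\notin\St$. Then $h_w(\mu)\ne0$ for some $w$, since otherwise $\nabla(e^{W\mu}\mu)=0$ in the sense of distributions. On a small ball, \eqref{hardy} with $t=\frac12$ gives $\E(f)\ge cN\|f\|_2^2$ for large $N$. Lemma~\ref{lem:ent} then gives $\Ent(f^2)\le C\,\E(f)$.

Let $\mu=z\in\St$ and $\eta>0$ be small. We use the fields $w_j=\nabla\psi_j$ of \eqref{modes} for which $a_j>0$. The vectors $N^{-1/2}(w_j(x_i))_{i\le N}$ have the Gram matrix $\int w_j\cdot w_l\,dm$, which tends to the identity as $m\to z$. On a small ball, \eqref{hardy} with $t=1$ therefore gives
\[
(1+\eta)\,\E(f)\ge\frac1N\sum_j\int(\partial_{w_j}f)^2dG_N\ge(\tau(z)-\eta)\|f\|_2^2 .
\]
By Lemma~\ref{lem:ent} and \eqref{LDP}, if the ball is small and $N$ is large,
\[
\Ent(f^2)\le C\,\E(f)+N(\F(z)-\F_*+\eta)\|f\|_2^2 .
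\]
These two bounds imply the result.
\end{proof}

\subsection{Localization.}
Let $U$ be an open neighborhood of $\M$. We cover $\Pp\setminus U$ by finitely many open balls $U_1,\dots,U_p$ at positive distance from $\M$. There are smooth functions $\chi_a\ge0$ on $H$, with $\chi_0$ supported in $U$ and $\chi_a$ in $U_a$, such that $\sum_{a=0}^p\chi_a^2=1$ near $\Pp$. In particular $\chi_0=1$ on a neighborhood $U'$ of $\M$. Set $f_a=\chi_a(m)f$. The entropy is convex and homogeneous of degree one, and \eqref{grad} applies to $\chi_a$. Thus
\begin{equation}\label{IMS}
\Ent(f^2)\le\sum_a\Ent(f_a^2),\qquad\sum_a\E(f_a)\le\E(f)+\frac CN\int_{m\notin U'}f^2\,dG_N .
\end{equation}

\begin{lemma}\label{lem:glue}
Assume that $\tau>0$ on $\St\setminus\M$. For every neighborhood $U'$ of $\M$ and large $N$,
\begin{equation}\label{outside}
\int_{m\notin U'}f^2\,dG_N\le C\,\E(f)+\frac CN\|f\|_2^2 .
\end{equation}
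Consequently, every partition as above satisfies
\begin{equation}\label{IMS2}
\sum_a\E(f_a)\le\Big(1+\frac CN\Big)\E(f)+\frac C{N^2}\|f\|_2^2 .
\end{equation}
\end{lemma}
\begin{proof}
Take a partition with $\chi_0$ supported in $U'$ and with balls given by Lemma~\ref{lem:local}. The left side of \eqref{outside} is at most $\sum_{a\ge1}\|f_a\|_2^2\le C\sum_a\E(f_a)$, and \eqref{IMS} applies. Inserting \eqref{outside} in \eqref{IMS} gives \eqref{IMS2}.
\end{proof}

\subsection{Test functions at a stationary state.}
\begin{proposition}\label{prop:upperS}
We have $\limsup_{N\to\infty}N\alpha_N\le\alpha_\St$.
\end{proposition}
\begin{proof}
Let $z\in\St\setminus\M$ and $\eta>0$. Below, $j$ runs over the finitely many indices of \eqref{modes} with $a_j\ge0$, and $b_j=2a_j+\eta$. Let $\theta\in C_c^\infty(\R)$ be equal to $1$ near $0$. For $R>0$, we define
\[
F(\xi)=\theta\big(\|\xi\|^2/R\big)\exp\Big(-\frac14\sum_jb_j\,\xi(\psi_j)^2\Big),\qquad f_N=F\big(\sqrt N(m-z)\big).
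\]
As $F$ has bounded support, \eqref{grad}, \eqref{factor} with $\mu=z$ and the central limit theorem give
\begin{equation}\label{rayleigh}
\lim_{N\to\infty}\frac{\E(f_N)}{\|f_N\|_2^2}=\frac{\mathbb E\big[e^{-W(\xi,\xi)/2}\int|\nabla F'(\xi)|^2dz\big]}{\mathbb E\big[e^{-W(\xi,\xi)/2}F(\xi)^2\big]} .
\end{equation}
Let $\tilde A=A_z+\sum_jb_j\,\psi_j\otimes\psi_j$. Its quadratic form is diagonal with positive entries in the basis $(D_z\psi_l)_l$, so $\tilde A>0$. Moreover $\tilde AD_z\psi_j=(b_j-a_j)\psi_j$, so $\xi(\psi_j)$ has variance $1/(b_j-a_j)$ under the Gaussian law with covariance $\tilde A^{-1}$. The differential of the cutoff is $O(R^{-1/2})$. By dominated convergence, \eqref{rayleigh} tends as $R\to\infty$ to
\[
\sum_j\frac{b_j^2}{4(b_j-a_j)},
\]
which in turn tends to $\tau(z)$ as $\eta\to0$. For fixed $R$, the support of $f_N$ has measure at most $e^{-N(\F(z)-\F_*+o(1))}$, by \eqref{LDP} and \eqref{factor}. We conclude by using \eqref{support} in \eqref{LSI}.
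\end{proof}

\section{Reduction to the manifold of minimizers.}\label{sec:near}
We assume \eqref{MB} from now on. Since $z\propto e^{-Wz}$, the manifold $\M$ is smoothly embedded in every Sobolev space.

\subsection{A finite dimensional potential.}
Let $\varepsilon>0$. The form $W$ on $H$ has finitely many eigenvalues $\kappa_1,\dots,\kappa_r$ below $-\varepsilon$, with orthonormal eigenvectors $e_l$. We set $\varphi_l(x)=|\kappa_l|^{1/2}\langle e_l,\delta_x\rangle_H$. This function is smooth, being a multiple of $W(e_l,\delta_x)$. Writing $\mu(\varphi)=\int\varphi\,d\mu\in\R^r$, we have
\begin{equation}\label{split}
W(\mu,\mu)=W_0(\mu,\mu)-|\mu(\varphi)|^2,\qquad W_0\ge-\varepsilon,\qquad\|W_0\|\le\|W\|,\qquad|\varphi|\le\sigma\|W\|^{1/2}.
\end{equation}
Let $Y\subset\R^r$ be the closed ball centered at $0$ of radius $1+\sigma\|W\|^{1/2}$. For $y\in\R^r$, let $G_{N,y}$ be the Gibbs measure of the kernel
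\[
W_y(x,x')=W_0(x,x')-y\cdot\varphi(x)-y\cdot\varphi(x').
\]
By \eqref{split} and the Holley--Stroock lemma, for $y\in Y$, the conditional law under $G_{N,y}$ of one particle given the others has a spectral gap at least $c_1>0$, where $c_1$ does not depend on $\varepsilon$. We now fix
\[
\varepsilon=\min\{c_0,\ 1/(2\sigma^2),\ c_1/(2\sigma^2)\}.
\]
The \emph{reduced potential} is
\[
\omega(y):=\min_{\rho\in\Pp}\Big(\F(\rho)+\frac12|y-\rho(\varphi)|^2\Big).
\]
Up to the constant $|y|^2/2$, we minimize the free energy of $W_y$, so a minimizer $\rho_y$ is a stationary state for $W_y$. Let $\mu\in\Pp$ and $\hat\mu\propto e^{-W_y\mu}$. Pinsker's inequality gives
\[
\sigma^{-2}\|\hat\mu-\rho_y\|^2\le\int(\hat\mu-\rho_y)\log\frac{\hat\mu}{\rho_y}\,dx=-W_0(\hat\mu-\rho_y,\mu-\rho_y)\le\varepsilon\|\hat\mu-\rho_y\|^2+\|W\|\,\|\hat\mu-\rho_y\|\,\|\mu-\hat\mu\|,
\]
and therefore
\begin{equation}\label{error}
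\|\mu-\rho_y\|\le C\,\|\mu-\hat\mu\| .
\end{equation}
In particular, $\rho_y$ is the only stationary state for $W_y$. Its Hessian $A^0_y$ on $L^2_0(\rho_y)$ satisfies $A_y^0\ge1-\varepsilon\sigma^2\ge\frac12$. By the implicit function theorem, $y\mapsto\rho_y$ is smooth. With $Ju=\int\varphi\,u\,d\rho_y$, so that $J^*a=a\cdot(\varphi-\rho_y(\varphi))$, we find
\begin{equation}\label{derivatives}
a\cdot\nabla_y\rho_y=\rho_y\,(A_y^0)^{-1}J^*a,\qquad\nabla\omega=y-\rho_y(\varphi),\qquad\nabla^2\omega=I-J(A_y^0)^{-1}J^* .
\end{equation}

\begin{lemma}\label{lem:omega}
The map $z\mapsto y=z(\varphi)$ is a diffeomorphism from $\M$ onto the set $\M'$ of minimizers of $\omega$, with inverse $y\mapsto\rho_y$, and $\ker\nabla^2\omega=T\M'$ on $\M'$. Under this map, the Euclidean volume of $\M'$ satisfies
\[
\big(\det A_y^0\ {\det}'\nabla^2\omega\big)^{-1/2}\vol_{\M'}=({\det}'A_z)^{-1/2}\vol_F .
\]
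\end{lemma}
\begin{proof}
We have $\omega\ge\F_*$, with equality if and only if $y=z(\varphi)$ for some $z\in\M$, and then $\rho_y=z$. This proves the first claim. At such a point, $A_z=A_y^0-J^*J$. By \eqref{derivatives}, $J$ maps $\ker A_z$ bijectively onto $\ker\nabla^2\omega$, with inverse $(A^0_y)^{-1}J^*$. The second claim then follows from \eqref{MB}. Next, the identity $\det(I-PQ)=\det(I-QP)$ gives
\[
\det(A_z+tJ^*J)=\det A_y^0\ \det\big((1-t)\nabla^2\omega+tI\big).
\]
We divide by $t^k$ and let $t\to0$. This yields $\Gamma\,{\det}'A_z=\det A^0_y\,{\det}'\nabla^2\omega$, where $\Gamma$ is the determinant of the form $|Ju|^2$ on $\ker A_z$. Finally, $\vol_{\M'}=\Gamma^{1/2}\vol_F$.
\end{proof}

Let $x\in X^N$ have law $G_N$ and, given $x$, let $y$ be Gaussian with mean $m(\varphi)$ and covariance $I/N$. By \eqref{split}, and \eqref{factor} for $W_y$ and $\mu=\rho_y$, the law of $(x,y)$ is proportional to
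\[
e^{-N\omega(y)}\,e^{-\frac N2W_0(m-\rho_y,m-\rho_y)}\,\rho_y^{\otimes N}(dx)\,dy .
\]
Hence $G_{N,y}$ is the law of $x$ given $y$, and the law of $y$ is
\begin{equation}\label{marginal}
\pi_N(dy)\propto e^{-N\omega(y)}\zeta_N(y)\,dy,\qquad\zeta_N(y):=\int e^{-\frac N2W_0(m-\rho_y,m-\rho_y)}d\rho_y^{\otimes N}\longrightarrow(\det A_y^0)^{-1/2}.
\end{equation}
The convergence is uniform on $Y$. Indeed, the central limit theorem applies along any sequence $y_N\to y$, and the integrand is bounded in $L^2$ by \eqref{conc}, since $\varepsilon\le c_0$. We use an index $y$ for quantities computed under $G_{N,y}$. By \eqref{conc} and \eqref{marginal},
\begin{equation}\label{moment}
\mathbb E_y\|m-\rho_y\|^4\le CN^{-2}\qquad\forall\,y\in Y.
\end{equation}

\subsection{Inequalities for the conditional measures.}
The next lemma is a version on manifolds of results of \cite{Wang,Mon24}. Its first step follows the method of \cite{GLWZ,Wang,Mon24}.

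\begin{lemma}\label{lem:fibre}
For large $N$ and all $y\in Y$, we have $\Var_yf+\Ent_y(f^2)\le C\,\E_y(f)$.
\end{lemma}
\begin{proof}
Let $L=\sum_iL_i$ be the generator associated with $G_{N,y}$, where $L_i$ acts on $x_i$, and let $f$ be smooth. The conditional spectral gap gives $\mathbb E_y(L_if)^2\ge c_1\mathbb E_y|\nabla_if|^2$. For $i\ne j$, two integrations by parts give
\[
\mathbb E_y[L_if\,L_jf]=\mathbb E_y|\nabla_i\nabla_jf|^2+\frac1N\,\mathbb E_yW_0(T_i,T_j),
\]
where $T_i\in H$ is the derivative of $\delta_{x_i}$ in the direction $\nabla_if$. As $\|T_i\|\le\sigma|\nabla_if|$ and $W_0\ge-\varepsilon$,
\[
\frac1N\sum_{i\ne j}W_0(T_i,T_j)\ge-\Big(\varepsilon\sigma^2+\frac CN\Big)|\nabla f|^2 .
\]
Thus $\mathbb E_y(Lf)^2\ge\frac{c_1}4\E_y(f)$ for large $N$, which is equivalent to the Poincar\'e inequality.

We now apply Section~\ref{sec:prelim} to $W_y$, with constants uniform in $y\in Y$. Let $(w_l)$ be a smooth orthonormal basis of the space of $H^{s+1}$ vector fields, and $S(\mu)^2=\sum_lh_{w_l}(\mu)^2$. By the Sobolev embedding, $\sum_l(|w_l|^2+|\nabla w_l|^2+|\nabla^2w_l|^2)$ is bounded on $X$, so $\sum_l|q_{w_l}|$ is bounded on $\Pp$. Summing \eqref{hardy} with $t=\frac12$, we obtain
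\[
N\,\mathbb E_y\big[S(m)^2f^2\big]\le C\big(\E_y(f)+\mathbb E_yf^2\big).
\]
Given $u\in H^s$ and $\mu\in\Pp$, solve $-\Delta\psi+\nabla W_y\mu\cdot\nabla\psi=u-\int u\,d\hat\mu$. The coefficients are bounded in $C^\infty$, so elliptic regularity gives
\[
\int u\,d(\mu-\hat\mu)=h_{\nabla\psi}(\mu)\le S(\mu)\,\|\nabla\psi\|_{H^{s+1}}\le C\,S(\mu)\,\|u\|_{H^s}.
\]
Together with \eqref{error}, this shows that $\|\mu-\rho_y\|\le C\,S(\mu)$. In Lemma~\ref{lem:ent} with $\mu=\rho_y$, the coefficient of $\|f\|_2^2$ equals $\log\zeta_N(y)\le C$. Hence $\Ent_y(f^2)\le C(\E_y(f)+\mathbb E_yf^2)$, and we conclude with the inequalities of Rothaus and Poincar\'e.
\end{proof}

\begin{lemma}\label{lem:deriv}
Let $F_1(y)=\mathbb E_yf$ and $F_2(y)=(\mathbb E_yf^2)^{1/2}$, with $f\not\equiv0$. For large $N$, $y\in Y$ and $a\in\R^r$,
\begin{gather}
|\nabla F_1|^2+|\nabla F_2|^2\le CN\,\E_y(f),\label{crude}\\
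|a\cdot\nabla F_1|^2\le N\Big(\int|\nabla\psi|^2d\rho_y+CN^{-1/2}|a|^2\Big)\E_y(f),\quad\text{where }-\dv(\rho_y\nabla\psi)=a\cdot\nabla_y\rho_y.\label{sharp}
\end{gather}
\end{lemma}
\begin{proof}
Take $|a|=1$ and let $\Sigma=\sum_ia\cdot\varphi(x_i)$. Then $a\cdot\nabla F_1=\Cov_y(f,\Sigma)$ and $2F_2\,a\cdot\nabla F_2=\Cov_y(f^2,\Sigma)$. By Lemma~\ref{lem:fibre} and Herbst's argument, $\log\mathbb E_ye^{t(\Sigma-\mathbb E_y\Sigma)}\le CNt^2$ for all $t$. The entropy inequality then gives $\Cov_y(f^2,\Sigma)^2\le CNF_2^2\Ent_y(f^2)$. This proves \eqref{crude} for $F_2$. For $F_1$ it follows from \eqref{sharp}, which we now prove.

By \eqref{derivatives}, $A^0_yD_{\rho_y}\psi=J^*a$. Thus \eqref{lin} becomes
\[
Nh_{\nabla\psi}(m)=\Sigma-Na\cdot\rho_y(\varphi)+O\big(N\|m-\rho_y\|^2\big).
\]
We apply \eqref{ibp} to $f-F_1(y)$, and use \eqref{moment} and Lemma~\ref{lem:fibre}:
\[
|\Cov_y(f,\Sigma)|\le|\mathbb E_y\partial_{\nabla\psi}f|+C(\Var_yf)^{1/2}\le\Big[\Big(N\,\mathbb E_y\!\int|\nabla\psi|^2dm\Big)^{1/2}+C\Big]\E_y(f)^{1/2}.
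\]
Finally, $\mathbb E_y\int|\nabla\psi|^2d(m-\rho_y)=O(N^{-1/2})$ by \eqref{moment}.
\end{proof}

\subsection{Projection on \texorpdfstring{$\M$}{M}.}
\begin{proposition}\label{prop:reduction}
The law of $m$ under $G_N$ converges weakly to $\nu$. For each $\eta>0$, there are a neighborhood $U$ of $\M$ and, for large $N$, a linear map $f\mapsto g\in C^1(\M)$ such that, if $f$ is supported in $U$,
\begin{gather}
\Big|\int g\,d\nu-\int f\,dG_N\Big|\le\eta\|f\|_2,\qquad\|f\|_2^2\le(1+\eta)\int g^2d\nu+C\,\E(f),\label{R1}\\
\int|\nabla g|^2d\nu\le(1+\eta)N\,\E(f),\label{R2}\\
\Ent(f^2)\le(1+\eta)\Ent_\nu(g^2)+o(1)\big(N\,\E(f)+\|f\|_2^2\big).\label{R3}
\end{gather}
\end{proposition}
\begin{proof}
\emph{Step 1: a model measure.} Fix $\eta'>0$ with $(1+\eta')^2\le1+\eta$. We use Lemma~\ref{lem:omega} and the Morse--Bott lemma \cite{Nic}. For small $\delta$, a neighborhood $Y_\delta\subset Y$ of $\M'$ is diffeomorphic to the set $\{(z,v):|v|<\delta\}$ in a Euclidean vector bundle over $\M$, in such a way that $(z,0)$ corresponds to $z(\varphi)$ and $\omega=\F_*+|v|^2/2$. At $v=0$, the density of $dy$ with respect to $\vol_{\M'}\otimes\,dv$ is $({\det}'\nabla^2\omega)^{-1/2}$. Let $\gamma_N$ be the probability measure proportional to $e^{-N|v|^2/2}dv$ on $\{|v|<\delta\}$, and set
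\[
\tilde\pi_N(dy)=\nu(dz)\,\gamma_N(dv),\qquad Q_N=\int G_{N,y}\,\tilde\pi_N(dy).
\]
We have $\pi_N(Y_\delta)\to1$ by \eqref{LDP}. By \eqref{marginal} and Lemma~\ref{lem:omega}, the density $d\tilde\pi_N/d\pi_N$ is therefore uniformly close to $1$ on $Y_\delta$, if $\delta$ is small and $N$ is large. It vanishes elsewhere, and $dQ_N/dG_N$ is its conditional expectation given $x$. Let $U=\{\mu:\mu(\varphi)\in Y_{\delta/2}\}$. The conditional probability of $Y_\delta$ given $x$ tends to $1$ uniformly on $\{m\in U\}$. So, for small $\delta$ and large $N$,
\begin{equation}\label{compare}
Q_N\le(1+\eta')\,G_N\ \text{ on }X^N,\qquad G_N\le(1+\eta')\,Q_N\ \text{ on }\{m\in U\}.
\end{equation}
By \eqref{moment}, the law of $m$ under $Q_N$ tends to $\nu$. The total variation distance between $Q_N$ and $G_N$ is at most $\eta'$, and $\eta'$ can be taken arbitrarily small. The first claim follows.

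\emph{Step 2: averages along the fibres.} We define
\[
g(z)=\int F_1(z,v)\,\gamma_N(dv),\qquad\tilde g(z)=\Big(\int F_2(z,v)^2\,\gamma_N(dv)\Big)^{1/2}.
\]
Note that $\int\E_y(f)\,d\tilde\pi_N\le(1+\eta')\E(f)$. The log-Sobolev constant of $\gamma_N$ is at least $N$, by the Bakry--\'Emery criterion on a convex set. We decompose variance and entropy by conditioning first on $y$, then on $z$. Lemma~\ref{lem:fibre} and \eqref{crude} give
\begin{equation}\label{twoscale}
\int f^2dQ_N-\int g^2d\nu=\int(\tilde g^2-g^2)\,d\nu\le C\,\E(f),\qquad\Ent_{Q_N}(f^2)\le\Ent_\nu(\tilde g^2)+C\,\E(f).
\end{equation}
Since $\int g\,d\nu=\int f\,dQ_N$, the bounds \eqref{R1} follow from \eqref{compare} and \eqref{twoscale}.

Choose a metric connection on the bundle. Its parallel transport preserves $\gamma_N$. If $a=a(v)\in\R^r$ is the horizontal lift at $(z,v)$ of a unit vector $\dot z\in T_z\M$, we thus have $dg(\dot z)=\int a\cdot\nabla F_1\,d\gamma_N$. At $v=0$, $a\cdot\nabla_y\rho_y=\dot z$, so the integral $\int|\nabla\psi|^2d\rho_y$ in \eqref{sharp} is equal to $1$ by definition of the Wasserstein metric. For small $\delta$ and large $N$, we deduce that
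\[
|\nabla g(z)|^2\le(1+\eta')N\int\E_{(z,v)}(f)\,\gamma_N(dv),
\]
and \eqref{R2} follows. In the same way, \eqref{crude} gives $\int|\nabla\tilde g|^2d\nu\le CN\,\E(f)$.

\emph{Step 3: the entropy.} For any $t>0$ we have $\Ent(f^2)\le\int(f^2\log(f^2/t)-f^2+t)\,dG_N$. The integrand is nonnegative, and equal to $t$ when $m\notin U$. With $t=\int f^2dQ_N$, we infer from \eqref{LDP} and \eqref{compare} that
\begin{equation}\label{HS}
\Ent(f^2)\le(1+\eta')\Ent_{Q_N}(f^2)+o(1)\|f\|_2^2 .
\end{equation}
It remains to replace $\tilde g$ by $g$ in \eqref{twoscale}, which is trivial if $k=0$. Let $u=\tilde g-|g|\ge0$. Since $u^2\le\tilde g^2-g^2$, we have $\|u\|_{L^2(\nu)}^2\le C\,\E(f)$, while $\|u\|^2_{H^1(\M)}\le CN\,\E(f)$ by Step~2. For some $q>2$, the Gagliardo--Nirenberg inequality on $\M$ gives
\[
\|u\|_{L^q(\nu)}^2\le C\,\|u\|_{L^2(\nu)}\|u\|_{H^1(\M)}\le C\sqrt N\,\E(f).
\]
The conjugate exponent satisfies $q'<2$, so $|b\log b^2|^{q'}\le C(1+b^2)$ for all $b\ge0$. With $g_t=|g|+tu$ and $0<t<1$, H\"older's inequality yields
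\[
\frac d{dt}\Ent_\nu(g_t^2)=2\int u\,g_t\log\frac{g_t^2}{\|g_t\|_{L^2(\nu)}^2}\,d\nu\le C\,\|g_t\|_{L^2(\nu)}\|u\|_{L^q(\nu)}\le CN^{-1/4}\big(\|f\|_2^2+N\,\E(f)\big).
\]
We integrate in $t$, and obtain \eqref{R3} from \eqref{twoscale} and \eqref{HS}.
\end{proof}

\subsection{Test functions on \texorpdfstring{$\M$}{M}.}
\begin{proposition}\label{prop:upperM}
If $k\ge1$, then $\limsup N\alpha_N\le\alpha_\M$ and $\limsup N\lambda_j^N\le\lambda_j(\M)$ for every $j$.
\end{proposition}
\begin{proof}
Let $g\in C^\infty(\M)$. We write its Wasserstein gradient at $z$ as $zD_z\psi_z$, with $\psi_z\in L^2_0(z)$. Then $dg(\dot z)=\int\psi_z\,\dot z\,dx$ for $\dot z\in T_z\M$, and $|\nabla g(z)|^2=\int|\nabla\psi_z|^2dz$. For $\mu$ near $\M$, let $z=z(\mu)$ be the nearest point of $\M$ in $H$, and set
\[
\Phi(\mu)=g(z)+\int\psi_z\,d(\mu-z).
\]
We extend $\Phi$ to $H$ by means of a fixed cutoff. The map $g\mapsto\Phi$ is linear, and for $z\in\M$ we have $\Phi(z)=g(z)$ and $\Phi'(z)=\psi_z$. Let $f=\Phi(m)$. By \eqref{grad} and the first claim of Proposition~\ref{prop:reduction},
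\[
\|f\|_2^2\to\int g^2d\nu,\qquad\Ent(f^2)\to\Ent_\nu(g^2),\qquad N\,\E(f)\to\int|\nabla g|^2d\nu .
\]
The two bounds follow from \eqref{LSI} and from the min-max principle.
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}.}\label{sec:proofs}

\subsection{The low eigenvalues.}
\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $0<\eta\le\frac14$, let $U$ be as in Proposition~\ref{prop:reduction}, and take a partition associated with $U$. For $\|f\|_2=1$, let $g$ be the image of $f_0=\chi_0(m)f$. By \eqref{outside},
\begin{equation}\label{cut}
\|f-f_0\|_2^2+\big(1-\|f_0\|_2^2\big)\le C\,\E(f)+C/N .
\end{equation}
Assume that $k\ge1$. Then $N\lambda_j^N$ is bounded, by Proposition~\ref{prop:upperM}. For $f$ in the span of the first $j+1$ eigenfunctions, \eqref{IMS2}, \eqref{R1}, \eqref{R2} and \eqref{cut} give
\[
(1+\eta)\int g^2d\nu\ge1-o(1),\qquad\int|\nabla g|^2d\nu\le(1+\eta)N\lambda_j^N+o(1).
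\]
In particular $f\mapsto g$ is injective on this space. The min-max principle gives $\lambda_j(\M)\le(1+\eta)^2\liminf N\lambda_j^N$, and we let $\eta\to0$.

If $k=0$, then $g$ is a number. When $\int f\,dG_N=0$, the first part of \eqref{R1} gives $|g|\le\eta+\|f-f_0\|_2$. The second part, with \eqref{IMS2} and \eqref{cut}, gives $1\le2(1+\eta)\eta^2+C\,\E(f)+C/N$. Hence $\E(f)\ge c$ for large $N$.
\end{proof}

\subsection{The log-Sobolev constant.}
\begin{proof}[Proof of Theorem~\ref{thm1}]
The upper bound is contained in Propositions~\ref{prop:upperS} and \ref{prop:upperM}. For the lower bound we may assume that $\alpha_\St>0$, so that $\tau>0$ on $\St\setminus\M$. Let $0<b<\min\{\alpha_\M,\alpha_\St\}$. We combine \eqref{R3}, the log-Sobolev inequality on $\M$ and \eqref{R2}, with $\eta$ small. This gives a neighborhood $U$ of $\M$ such that, for large $N$,
\[
\Ent(f^2)\le\frac{2N}b\,\E(f)+o(1)\|f\|_2^2
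\]
whenever $f$ is supported in $U$. By Lemma~\ref{lem:local}, $\Pp\setminus U$ is covered by finitely many balls on which the same inequality holds. We apply it to each $f_a$ in the corresponding partition. By \eqref{IMS} and \eqref{IMS2}, for all $f$,
\[
\Ent(f^2)\le\frac{2N}b\Big(1+\frac CN\Big)\E(f)+o(1)\|f\|_2^2 .
\]
If $k\ge1$, then $\lambda_1(\M)\ge\alpha_\M>b$. So in all cases Theorem~\ref{thm2} gives $2\Var f\le\frac{2N}b\E(f)$ for large $N$. Lemma~\ref{lem:tight} now yields $\liminf N\alpha_N\ge b$.
\end{proof}

\subsection{Application to the \texorpdfstring{$O(n)$}{O(n)} models.}
Let $X=\mathbb S^{n-1}$ with $n\ge2$, and let $(e_i)$ be the canonical basis of $\R^n$. We consider
\[
W(x,x')=-\beta\,x\cdot x'-B\,e_1\cdot(x+x'),\qquad\beta>n,\quad B\ge0 .
\]
For $v\in\R^n$, let $z_v\in\Pp$ be proportional to $e^{v\cdot x}dx$, and set $c(\kappa)=\int e_1\cdot x\,dz_{\kappa e_1}$. Since $c=I_{n/2}/I_{n/2-1}$, we have the classical expansion $c(\kappa)/\kappa=\sum_l2/(\kappa^2+j_l^2)$ over the positive zeros $j_l$ of the Bessel function $J_{n/2-1}$. Thus $c(\kappa)/\kappa$ decreases from $1/n$ to $0$ on $(0,\infty)$, and $c'(\kappa)<c(\kappa)/\kappa$ for $\kappa\ne0$.

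\begin{corollary}\label{cor}
If $B=0$, then $\M$ is a round sphere for the Wasserstein metric, and $N\alpha_N\to(n-1)/\ell^2$, where $\ell$ is its radius. For $n=2$, $\ell^2=1-I_0(\kappa)^{-2}$ with $\kappa=\beta c(\kappa)>0$. If $B>0$ is small, then $N\alpha_N\to\alpha_\St\in(0,\infty)$, whereas $\liminf\lambda_1^N>0$.
\end{corollary}
\begin{proof}
The stationary states are the $z_v$ with $v=\beta\int x\,dz_v+Be_1$. If $|v|=\kappa$, the spectrum of $A_{z_v}$ consists of $1$, of $1-\beta c'(\kappa)$, and of $1-\beta c(\kappa)/\kappa$ with multiplicity $n-1$.

Let $B=0$. Then $\St$ consists of $z_0$, for which $\tau(z_0)=(n-1)(\beta-n)>0$, and of $\M=\{z_v:|v|=\kappa\}$, where $\kappa=\beta c(\kappa)>0$. Hence \eqref{MB} holds. By rotation invariance, $\M$ is a round sphere and $\nu$ is uniform, so $\alpha_\M=(n-1)/\ell^2$ by \cite[Section 5.7]{BGL}. Under the rotation of $z_{\kappa e_1}$ at unit angular speed in the plane $(e_1,e_2)$, the mean of the $1$-Lipschitz function $e_2\cdot x$ has derivative $c(\kappa)$. Thus $\ell\ge c(\kappa)$. Moreover $\log\int e^{v\cdot x}dx\le|v|^2/(2n)$ for all $v$, so by duality $\int z\log z\,dx\ge nc(\kappa)^2/2$ on $\M$. It follows that $\F(z_0)-\F_*\le(\beta-n)c(\kappa)^2/2$, and therefore $\alpha_\St\ge4\alpha_\M$. For $n=2$, the equation $(z\psi')'=z'$ on the circle gives $\psi'=1-I_0(\kappa)^{-2}/z$, whence the value of $\ell^2=\int(\psi')^2dz$.

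Let $B>0$. Then $v=te_1$ with $1-\beta c(t)/t=B/t$. There is exactly one solution $t>0$, and its Hessian is positive. If $B$ is small, there are also solutions $t<0$, and they are finitely many by analyticity. Their Hessians have the negative eigenvalue $B/t$, so $\tau>0$ there. Hence $\M$ is a nondegenerate point and $0<\alpha_\St<\infty$. Theorems~\ref{thm1} and \ref{thm2} apply.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{Ban} S. Banerjee, \emph{Metastability and sharp propagation-of-chaos thresholds for mean-field interacting diffusions on the circle}, arXiv:2610.08755.
\bibitem{BB} R. Bauerschmidt and T. Bodineau, \emph{A very simple proof of the LSI for high temperature spin systems}, J. Funct. Anal. 276 (2019).
\bibitem{BBD} R. Bauerschmidt, T. Bodineau and B. Dagallier, \emph{A criterion on the free energy for log-Sobolev inequalities in mean-field particle systems}, arXiv:2503.24372.
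\bibitem{BM} S. Becker and A. Menegaki, \emph{Spectral gap in mean-field $\mathcal O(n)$-model}, Comm. Math. Phys. 380 (2020).
\bibitem{BGP} L. Bertini, G. Giacomin and C. Poquet, \emph{Synchronization and random long time dynamics for mean-field plane rotators}, Probab. Theory Related Fields 160 (2014).
\bibitem{Bol} E. Bolthausen, \emph{Laplace approximations for sums of independent random vectors. Part II. Degenerate maxima and manifolds of maxima}, Probab. Theory Related Fields 76 (1987).
\bibitem{CS} S. Chewi and A. J. Stromme, \emph{The ballistic limit of the log-Sobolev constant equals the Polyak--\L ojasiewicz constant}, arXiv preprint, 2024.
\bibitem{DGPS} M. G. Delgadino, R. S. Gvalani, G. A. Pavliotis and S. A. Smith, \emph{Phase transitions, logarithmic Sobolev inequalities, and uniform-in-time propagation of chaos for weakly interacting diffusions}, Comm. Math. Phys. 401 (2023).
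\bibitem{GHS} Y. Gong, N. He and Z. Shen, \emph{Poincar\'e inequality for local log-Polyak--\L ojasiewicz measures: non-asymptotic analysis in low-temperature regime}, arXiv preprint, 2025.
\bibitem{GOVW} N. Grunewald, F. Otto, C. Villani and M. G. Westdickenberg, \emph{A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit}, Ann. Inst. Henri Poincar\'e Probab. Stat. 45 (2009).
\bibitem{GLWZ} A. Guillin, W. Liu, L. Wu and C. Zhang, \emph{Uniform Poincar\'e and logarithmic Sobolev inequalities for mean field particle systems}, Ann. Appl. Probab. 32 (2022).
\bibitem{MS} G. Menz and A. Schlichting, \emph{Poincar\'e and logarithmic Sobolev inequalities by decomposition of the energy landscape}, Ann. Probab. 42 (2014).
\bibitem{Mon24} P. Monmarch\'e, \emph{Uniform log-Sobolev inequalities for mean field particles beyond flat-convexity}, arXiv:2409.17901.
\bibitem{Mon26} P. Monmarch\'e, \emph{Equivalence between $N$-particle log-Sobolev inequalities and non-linear \L ojasiewicz inequalities for a class of mean field systems}, arXiv:2609.06574.
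\bibitem{Nic} L. Nicolaescu, \emph{An Invitation to Morse Theory}, second edition, Springer, 2011.
\bibitem{Simon} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues. I}, Ann. Inst. H. Poincar\'e Sect. A 38 (1983).
\bibitem{Surin} A. Surin, \emph{Rates of convergence in long time asymptotics of an alignment model with symmetry breaking}, arXiv preprint, 2025.
\bibitem{Wang} S. Wang, \emph{Uniform log-Sobolev inequalities for mean field particles with flat-convex energy}, arXiv:2408.03283.
\bibitem{Witten} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982).
\bibitem{Limit} \emph{The mean-field limit of the log Sobolev constant}, preprint, arXiv:2612.41399.
\end{thebibliography}
\end{document}
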